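\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of the Asymptotic Optimality of Incremental
Multiple Descriptions with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sending $K$ separately encoded descriptions of a source generally costs more
rate than sending one description of the same joint quality. {\O}stergaard,
Erez, and Zamir showed that this loss vanishes when the source is refined over
many low-rate rounds with feedback, both for a Gaussian source with squared
error and for an exponential source with one-sided error. We give a short proof
that covers the two sources together. Bayes' rule, applied to the backward test
channel, gives the distribution of the error after a round, and an elementary
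inequality bounds the rate lost in that round. For $M$ rounds and $R$ nats per
description, the received rate exceeds the rate-distortion function by at most
$MK^2R^2$, after every round and for every erasure pattern. The order $MR^2$
cannot be improved when $K\ge2$.
\end{abstract}

\section{Introduction}

Consider a sender who transmits packets in batches of $K$ and learns after each
batch which of them arrived. A natural benchmark for the receiver is the
rate-distortion function (RDF) of the source at the total rate that got
through. For $K=1$, this benchmark is met whenever the source is successively
refinable \cite{EC}. For $K>1$, the packets of a batch must be useful in every
combination. This is the multiple descriptions problem, in which some rate is
generally lost.

{\O}stergaard, Erez, and Zamir \cite{OEZ} proposed to encode the current
estimation error, in each of $M$ rounds, into $K$ independent encodings of a
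small rate $R$. Their main result \cite[Theorem~8]{OEZ} concerns a Gaussian
source under squared error and an exponential source under one-sided error. It
states that, as $M\to\infty$ and $R\to0$, the rate received up to any round
approaches the RDF at the distortion reached in that round. It assumes that
each possible number $1,\dots,K$ of arrivals occurs in a positive fraction of
the rounds, and its proof takes $R$ proportional to $1/M$.

In this paper, we derive that result from one posterior computation and one
inequality. The same argument removes the assumption on the arrivals and gives
an explicit bound for finite $M$.

\subsection{Incremental information and backward channels}

The proof in \cite{OEZ} treats the two sources separately. The Gaussian
distortion recursion comes from linear estimation, as in \cite{OZ}. For the
exponential source, the distortion and the distribution of the error are taken
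from \cite{DCC,ISIT}. The latter is found by deriving the forward test channel,
whose output has an atom at zero, forming the conditional distribution of the
largest output, and integrating over the source. For each source, the rounds
are then grouped by their number of arrivals and a limit is evaluated for each
group. Intermediate rounds require a further limit argument.

We need neither the forward channels nor these limits. Given conditionally
independent observations, the posterior is proportional to the product of the
individual posteriors divided by a power of the prior. This is a standard form
of Bayes' rule, used for example by Tresp \cite{Tresp} to combine estimators.
Here the individual posteriors are the backward test channels, which have the
same shape as the source. Their product can therefore be read off directly.

The conclusion of this step, Lemma~\ref{lem:round} below, is known: it is
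classical in the Gaussian case and is contained in \cite[Lemmas~1--3]{ISIT} in
the exponential case. The closest earlier argument is the proof of
\cite[Lemma~2]{ISIT}, which applies Bayes' rule to the forward channel, with a
case analysis of the outputs, to show that their maximum is a sufficient
statistic. The resulting product formula for the distortion appears in
\cite{OEZ}, as does the guiding observation that $\ln(1+ks)\approx k\ln(1+s)$
for small $s$. Our contribution is the common derivation, together with the use
of this approximation as an inequality that can be summed over the rounds.

\subsection{Notation and definitions}

Rates are in nats, $Y_1^k$ stands for $(Y_1,\dots,Y_k)$, and $\propto$ denotes
equality up to a positive factor that does not depend on $x$. For $\lambda>0$,
the source density $f_\lambda$ and the distortion measure $d$ are one of the
following.
\begin{enumerate}
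\item \emph{Exponential case} ($p=1$): $f_\lambda(x)=\lambda e^{-\lambda x}$
for $x\ge0$ and $f_\lambda(x)=0$ otherwise; $d(x,y)=x-y$ for $x\ge y$ and
$d(x,y)=\infty$ otherwise.
\item \emph{Gaussian case} ($p=2$): $f_\lambda(x)\propto e^{-\lambda x^2/2}$
and $d(x,y)=(x-y)^2$. A nonzero mean is subtracted beforehand.
\end{enumerate}
In both cases $d(x,y)=d(x-y,0)$, and $\mathbb{E}[d(X,0)]=1/\lambda$ when
$X\sim f_\lambda$.

The only facts that we quote are the classical single-description solutions,
in terms of which the problem is posed; see \cite[Section~10.3.2]{CT} and
\cite{Verdu,Si}. The RDF of $X\sim f_\lambda$ is
\begin{equation}\label{eq:rdf}
R_X(D)=\frac1p\ln\frac{1}{\lambda D},\qquad 0<D\le 1/\lambda .
\end{equation}
The optimum test channel has the backward form $f_{X|Y}(x|y)=f_{1/D}(x-y)$, with
$Y\ge0$ in the exponential case. By \eqref{eq:rdf}, at rate $R>0$ this reads
\begin{equation}\label{eq:back}
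f_{X|Y}(x|y)=f_{\mu}(x-y),\qquad \mu=\lambda(1+s),\qquad s\triangleq e^{pR}-1 .
\end{equation}

\subsection{Encoding and decoding policies}\label{sec:policy}

We use the model of \cite{OEZ}, in which a quantizer is represented by its test
channel and its rate by the mutual information across that channel. Fix an
erasure pattern, and let $k_i\in\{0,\dots,K\}$ be the number of descriptions
that arrive in round $i$.

The input to the first round is $X_1=X$. In round $i$, the encoder produces $K$
independent encodings of $X_i$, each of rate $R$. The decoder combines the $k_i$
that arrive into an estimate $\hat X_i$. Both operations are specified in
Section~\ref{sec:single}. The feedback lets the encoder compute $\hat X_i$ too,
and the next input is $X_{i+1}=X_i-\hat X_i$. The reconstruction of $X$ after
round $i$ is $\hat X_1+\dots+\hat X_i$. Thus, the received rate and the
distortion are
\begin{equation}\label{eq:RD}
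\bar R_i=R\sum_{j=1}^{i}k_j,\qquad
\bar D_i=\mathbb{E}\big[d(X,\hat X_1+\dots+\hat X_i)\big]
=\mathbb{E}[d(X_{i+1},0)] .
\end{equation}

\subsection{Paper organization}

Section~\ref{sec:single} finds the distribution of the error after one round.
Section~\ref{sec:multi} proves the main theorem and shows that its condition on
$M$ and $R$ is needed. Section~\ref{sec:concl} concludes.

\section{Single Round of Incremental Refinements}\label{sec:single}

\begin{definition}[{Independent encodings \cite[Definition~1]{OEZ}}]
The variables $Y_1,\dots,Y_K$ are independent encodings of $X\sim f_\lambda$ at
rate $R$ if they are conditionally independent given $X$ and each is an output
of the optimum test channel \eqref{eq:back}.
\end{definition}

Any subset of independent encodings has the same two properties, so we may
label the received ones $Y_1,\dots,Y_k$. The decoder sets $\hat X=0$ if $k=0$,
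and otherwise
\begin{equation}\label{eq:dec}
\hat X=\max_{j\le k}Y_j\quad\text{(exponential)},\qquad\quad
\hat X=\frac{1+s}{1+ks}\sum_{j=1}^{k}Y_j\quad\text{(Gaussian)}.
\end{equation}
These are the select-max and averaging decoders of \cite{OEZ}. The Gaussian
average includes the Wiener gain, as it does in the distortion formulas of
\cite{OEZ}.

\begin{lemma}[Distribution of the error after one round]\label{lem:round}
Let $Y_1,\dots,Y_k$ be independent encodings of $X\sim f_\lambda$ at rate $R$.
Then $X-\hat X$ is independent of $Y_1^k$ and has density $f_{\lambda(1+ks)}$.
\end{lemma}

\begin{IEEEproof}
The case $k=0$ is trivial, so let $k\ge1$. By Bayes' rule and \eqref{eq:back},
the conditional law of $Y_j$ given $X=x$ has density
$f_\mu(x-y_j)/f_\lambda(x)$ with respect to the marginal law of $Y_j$.
Conditional independence then gives, on the support of $X$,
\begin{equation}\label{eq:bayes}
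f(x|y_1^k)\;\propto\; f_\lambda(x)\prod_{j=1}^{k}\frac{f_\mu(x-y_j)}{f_\lambda(x)} .
\end{equation}
Put $\lambda'=k\mu-(k-1)\lambda=\lambda(1+ks)$. In the exponential case, the
right-hand side of \eqref{eq:bayes} vanishes for $x<\max_j y_j=\hat x$ and is
proportional to $e^{-\lambda'x}$ for $x\ge\hat x$. In the Gaussian case, it is
proportional to $\exp(-\lambda'x^2/2+\mu x\sum_j y_j)$, and
$\mu\sum_j y_j=\lambda'\hat x$ by \eqref{eq:dec}. In both cases,
$f(x|y_1^k)=f_{\lambda'}(x-\hat x)$. Hence $X-\hat X$ has conditional density
$f_{\lambda'}$, whatever the value of $Y_1^k$.
\end{IEEEproof}

\section{Multiple Rounds with Feedback}\label{sec:multi}

\subsection{Asymptotic optimality}

By Lemma~\ref{lem:round}, a round leaves an error of the same family as its
input. It remains to add up the losses of the individual rounds.

\begin{theorem}[Excess rate for an arbitrary erasure pattern]\label{thm:main}
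Apply the scheme of Section~\ref{sec:policy} to the exponential source under
one-sided error or to the Gaussian source under squared error. For every $R>0$,
every erasure pattern, and every $i\le M$,
\begin{equation}\label{eq:main}
0\;\le\;\bar R_i-R_X(\bar D_i)\;\le\;\frac p2\,R^2\sum_{j=1}^{i}k_j^2
\;\le\; iK^2R^2 .
\end{equation}
In particular, for fixed $K$, the excess rate $\bar R_i-R_X(\bar D_i)$ tends to
zero, uniformly in $i\le M$ and in the erasure pattern, whenever $MR^2\to0$.
\end{theorem}

\begin{IEEEproof}
Let $X\sim f_\lambda$. By Lemma~\ref{lem:round} and induction, $X_{i+1}$ has
density $f_{\lambda_i}$ with $\lambda_i=\lambda\prod_{j\le i}(1+k_js)$. So
$\bar D_i=1/\lambda_i\le1/\lambda$ by \eqref{eq:RD}, and \eqref{eq:rdf} gives
\begin{equation}\label{eq:sum}
\bar R_i-R_X(\bar D_i)=\frac1p\sum_{j=1}^{i}\big[k_jpR-\ln(1+k_js)\big].
\end{equation}
Fix an integer $k\ge0$ and put $u=kpR$. Since $s=e^{pR}-1\ge pR$,
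\[
1+u\;\le\;1+ks\;\le\;(1+s)^k=e^{u}.
\]
Taking logarithms and using $\ln(1+u)\ge u-u^2/2$, we get
$0\le u-\ln(1+ks)\le u^2/2$. Inserting this into \eqref{eq:sum} proves
\eqref{eq:main}, since $p\le2$ and $k_j\le K$.
\end{IEEEproof}

Taking $R=c/M$ for a constant $c>0$ gives \cite[Theorem~8]{OEZ}, with an excess
rate of at most $c^2K^2/M$ after every round. For a fixed round $i$, the bound
\eqref{eq:main} tends to zero as $R\to0$ regardless of $M$. Taking $k_j=K$ for
all $j$ and $MKR=R_X(D)$ gives $\bar D_M\to D$, which is the erasure-free result
\cite[Theorems~5 and~6]{OEZ}.

\begin{remark}
If the erasure pattern is random and independent of the source and of the test
channel noise, then \eqref{eq:main} holds conditionally on each realization of
the pattern.
\end{remark}

\subsection{Necessity of the condition on the number of rounds}

The limit displayed in \cite[Theorem~8]{OEZ} does not explicitly relate $R$ to
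$M$. The following lemma, which is not used above, shows that
Theorem~\ref{thm:main} covers every scaling for which that limit holds in all
rounds.

\begin{lemma}[Lower bound on the excess rate]\label{lem:lower}
If at least two descriptions arrive in $m$ of the $M$ rounds, then
\begin{equation}\label{eq:lower}
\bar R_M-R_X(\bar D_M)\;\ge\;\frac mp\ln\Big(1+\frac{s^2}{1+Ks}\Big).
\end{equation}
\end{lemma}

\begin{IEEEproof}
The $j$th bracket in \eqref{eq:sum} equals
$\ln\big[(1+s)^{k_j}/(1+k_js)\big]$ and is nonnegative. If $2\le k_j\le K$, then
$(1+s)^{k_j}\ge1+k_js+s^2$, so the bracket is at least
$\ln\big(1+s^2/(1+Ks)\big)$.
\end{IEEEproof}

As $R\to0$, the right-hand side of \eqref{eq:lower} is $(1+o(1))\,pmR^2$. For
$K\ge2$, the assumption of \cite{OEZ} on the arrivals keeps $m/M$ bounded away
from zero. Under that assumption, the excess rate in the last round therefore
vanishes if and only if $MR^2\to0$. For $K=1$, every bracket in \eqref{eq:sum}
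is zero, and there is no loss for any $M$ and $R$.

\section{Conclusions}\label{sec:concl}

For both sources, receiving $k$ independent encodings multiplies the inverse
distortion by $1+ks$, whereas ideal refinement at the same rate would multiply
it by $(1+s)^k$. The two factors agree to first order in $R$. A round thus loses
a rate of order at most $R^2$, and these losses add. This proves the theorem of
{\O}stergaard, Erez, and Zamir for all erasure patterns and all intermediate
rounds at once.

\end{document}
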